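\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\title[Mahler measures of sums of $k$ monomials]{Mahler measures of sums of $k$ monomials:\\ sharp norm inequalities and a nearly quadratic gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Laurent polynomial, in any number of variables, with at most $k$ terms. We first show that its Mahler measure is at least $\|F\|_p/\|(1+z)^{k-1}\|_p$ for every $p\ge1$. This is best possible, and the case $p=1$ strengthens the height inequality of Dobrowolski and Smyth. Next, when $F$ has integer coefficients, we show that its logarithmic Mahler measure is either $0$ or at least a constant times $k^{-2}(\log\log k)^{-4}$. The final section concerns exponents $p$ below $1$.
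\end{abstract}

\maketitle

\section{Statement of results}

For a function $f$ on the unit circle we abbreviate $\int_0^1 f(e^{2\pi it})\,dt$ to $\int f$. We write
\[
m(f)=\int\log|f|,\qquad M(f)=\exp(m(f)),\qquad \|f\|_p=\Big(\int|f|^p\Big)^{1/p}
\]
for its {\it logarithmic Mahler measure}, its {\it Mahler measure} and its $L^p$ {\it norm}.

Dobrowolski and Smyth \cite[Theorem 1]{DS} proved that a polynomial $f$ with at most $k$ terms, $k\ge2$, satisfies
\begin{equation}\label{E-DS}
M(f)\ge h(f)/2^{k-2},
\end{equation}
where the {\it height} $h(f)$ is the largest modulus of a coefficient. Note that $h(f)\le\|f\|_p$ for all $p\ge1$. Our first result replaces the height by any of these norms, with the optimal constant.

\begin{Thm}\label{T-1}
Let $k\ge2$, and let $f\in\C[z]$ be nonzero, with at most $k$ terms. Then
\begin{equation}\label{E-main}
M(f)\ge\frac{\|f\|_p}{\|(1+z)^{k-1}\|_p}
\end{equation}
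for $1\le p\le\infty$, and indeed for every positive $p\ge(k-2)/(k-1)$. For finite $p$ in this range, equality holds if and only if $f(z)=az^b(z^d-\zeta)^{k-1}$, where $a\ne0$, $|\zeta|=1$, $b\ge0$ and $d\ge1$.
\end{Thm}

\begin{Cor}\label{C-1}
If $k\ge3$ and $f$ is as in Theorem \ref{T-1}, then
\[
M(f)\ \ge\ \frac{\Gamma\big(\frac{k+1}2\big)^2}{\Gamma(k)}\,\|f\|_1\ \ge\ \frac{\|f\|_1}{2^{k-2}}\ \ge\ \frac{h(f)}{2^{k-2}}.
\]
\end{Cor}

The closest earlier result is due to Akhtari and Vaaler \cite[Theorem 1.1]{AV}. They showed that, if $a_0,\dots,a_{k-1}$ are the coefficients of $f$ in order of increasing exponent, then $|a_j|\le\binom{k-1}{j}M(f)$. This determines the best constant in \eqref{E-DS}, and it gives \eqref{E-main} for $p=2$ and $p=\infty$. For odd $k$, Corollary \ref{C-1} says that their optimal bound for $h(f)$ is in fact a bound for $\|f\|_1$. The estimate $\|f\|_1\le\|f\|_2\le\binom{2k-2}{k-1}^{1/2}M(f)$ that follows from their theorem is weaker than ours by a factor of order $k^{1/4}$.

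For polynomials of {\it degree} $k-1$, inequality \eqref{E-main} is classical: one factorises $f$ and applies H\"older's inequality. For sparse polynomials we use instead, as in \cite{DS} and \cite{AV}, two derivatives of $f$ that each have one term fewer. Those papers rely on Mahler's inequality $M(f')\le(\deg f)M(f)$ from \cite{M}. The new ingredient here is Lemma \ref{L-key}, which controls the distribution of the ratio of $f$ to these derivatives.

The theorem extends to several variables, where all means are taken over the unit torus.

\begin{Cor}\label{C-2}
Inequality \eqref{E-main} holds, in the same range of $p$, for every nonzero complex Laurent polynomial in $\ell\ge1$ variables with at most $k$ terms.
\end{Cor}

We turn now to integer coefficients. Lehmer \cite{L} asked whether the positive values of $m(f)$, for $f\in\Z[z]$, are bounded away from $0$. By \cite[Theorem 2]{DS}, the values of $m(F)$, for integer Laurent polynomials $F$ with at most $k$ terms, form a closed set in which $0$ is isolated. Our second result estimates the gap above $0$.

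\begin{Thm}\label{T-2}
Let $k\ge2$, and let $F$ be a nonzero Laurent polynomial in any number of variables, with integer coefficients and at most $k$ terms. Then either $m(F)=0$ or
\[
m(F)\ge\frac{10^{-10}}{k^2\max\{1,\log\log k\}^4}.
\]
\end{Thm}

There is no hypothesis on the degree, the height or the factors of $F$. The first explicit bound depending only on $k$ was found by Dobrowolski, Lawton and Schinzel \cite{DLS}. The bound recorded in \cite{DS} is that of Dobrowolski \cite{D}, namely
\[
M(F)\ge1+\exp\big(-a\,3^{\lfloor(k-2)/4\rfloor}k^2\log k\big),\qquad a<0.785.
\]
Rubin \cite[Section 1.5]{R} reports that a recent preprint of Chen gives the lower bound $2^{-18}k^{-3}$ for the logarithmic measure, and applies it to multiples of Salem polynomials. We know Chen's work only through this report, and so cannot compare the methods. Theorem \ref{T-2} lowers the exponent of $k$ from $3$ to $2+o(1)$, and is numerically stronger for $k\ge2\cdot10^6$.

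Two natural statements remain out of reach. We do not obtain a gap independent of $k$, which would answer Lehmer's question. Nor do we prove \eqref{E-main} for all $p>0$, except when $k\le3$. The latter problem is discussed in Section \ref{S-small}.

\section{Proof of Theorem \ref{T-1} and Corollary \ref{C-1}}\label{S-pf1}

Call a rational function $H$ {\it admissible} if it is analytic with positive real part in the open unit disc, and $H(0)=1$. Then $1+H$ has neither zeros nor poles in that disc, so Jensen's formula gives
\begin{equation}\label{E-Jensen}
\int\log|1+H|=\log2.
\end{equation}
Pointwise statements on the circle are allowed finitely many exceptions, and $t^+$ means $\max\{t,0\}$.

The next lemma is proved by constructing a harmonic majorant, a method familiar from sharp inequalities for conjugate functions such as those of Pichorides \cite{P}.

\begin{Lem}\label{L-key}
Let $H$ be admissible, and let $W$ be a measurable function on the circle with
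\begin{equation}\label{E-W}
\frac{|1+H|}{1+\Re H}\le W\le|1+H|.
\end{equation}
Then $M(W)\,\|1/W\|_r\le\|1+z\|_r$ for $0<r<\infty$.
\end{Lem}

\begin{proof}
Let $d\kappa(y)=dy/(\pi(1+y^2))$ be the Cauchy distribution, and put $\varphi(y)=\log|1+iy|$. Fix $s\in(0,1)$, choose $y_0>0$ with $\kappa\{|y|>y_0\}=s$, and put $\tau=\varphi(y_0)$. For $w=x+iy$ with $x\ge0$, define
\[
\Psi(w)=\int_\R\big(\varphi(y+x\eta)-\tau\big)^+\,d\kappa(\eta).
\]
This is the Poisson integral of $(\varphi-\tau)^+$. It is nonnegative and continuous for $x\ge0$, and harmonic for $x>0$. Since the Poisson integral of $\varphi$ is $\log|1+w|$, we have
\begin{equation}\label{E-psi1}
\Psi(w)\ge\log|1+w|-\tau.
\end{equation}
We claim that also
\begin{equation}\label{E-psi2}
\Psi(w)\ge s\log(1+x).
\end{equation}
The sublevel sets of $(\varphi-\tau)^+$ are intervals centred at $0$. Among intervals of a given length, the centred one has the largest $\kappa$-measure. Hence $\Psi(x+iy)\ge\Psi(x)$. Next, $\Psi(0)=0$. For $x>0$, differentiating and then substituting $y=x\eta$ gives
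\[
\Psi'(x)=\int_{|y|>y_0}\frac{y^2}{x^2+y^2}\,d\kappa(y)\ \ge\ s\int_\R\frac{y^2}{x^2+y^2}\,d\kappa(y)=\frac{s}{1+x},
\]
where the inequality holds because the integrand increases with $|y|$. This proves \eqref{E-psi2}.

Now put $X=\log|1+H|$ and $Z=\log W$. Both are integrable, as $0\le Z\le X$. Let $E$ be a subset of the circle of normalised measure $s$. Then
\begin{equation}\label{E-pointwise}
(\mathbf 1_E-s)(Z-\tau)\le\Psi(H)-s(X-\tau).
\end{equation}
On $E$ this follows from $Z\le X$ and \eqref{E-psi1}. Off $E$ it follows from $X-Z\le\log(1+\Re H)$ and \eqref{E-psi2}. The mean value property on the circles $|z|=\rho<1$, together with Fatou's lemma, gives $\int\Psi(H)\le\Psi(1)$. So, writing $Y=Z-\int Z$, we obtain from \eqref{E-pointwise} and \eqref{E-Jensen} that
\[
\int_EY\le\Psi(1)-s(\log2-\tau).
\]
Let $Y_0=-\log|1-z|$. At $z=e^{2\pi it}$ we have $Y_0=\varphi(\cot\pi t)-\log2$, and $\cot\pi t$ has distribution $\kappa$. Thus the set $E_0$ where $|\cot\pi t|>y_0$ has measure $s$, and the last inequality reads
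\[
\int_EY\le\int_{E_0}Y_0.
\]

Given $\theta\in\R$, apply this to $E=\{Y>\theta\}$. We get $\int(Y-\theta)^+\le\int(Y_0-\theta)^+$, the cases where $E$ has measure $0$ or $1$ being trivial. As $Y$ and $Y_0$ both have mean $0$, it follows that $\int(\theta-Y)^+\le\int(\theta-Y_0)^+$. Multiplying by $r^2e^{-r\theta}$ and integrating over $\theta\in\R$ gives
\[
M(W)^r\int W^{-r}=\int e^{-rY}\le\int e^{-rY_0}=\|1+z\|_r^r.\qedhere
\]
\end{proof}

Let $f$ be a polynomial of degree $n\ge1$ with $f(0)\ne0$, and put
\begin{equation}\label{E-AB}
A=\frac{zf'}{n},\qquad B=f-A.
\end{equation}
Each of $A$ and $B$ has exactly one term fewer than $f$, since $A$ lacks the constant term and $B$ lacks the leading term.

\begin{Lem}\label{L-AB}
There is an admissible $H$ such that, on the unit circle,
\[
\max\{|A|,|B|\}\le\tfrac12|1+H|\,|f|\qquad\text{and}\qquad|A|+|B|\ge\frac{|1+H|}{1+\Re H}\,|f|.
\]
Consequently, if $1\le q<\infty$ and $V=(|A|^q+|B|^q)^{1/q}$, then
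\begin{equation}\label{E-step}
M(V)\,\|f/V\|_r\le\|1+z\|_r\,M(f)\qquad(0<r<\infty).
\end{equation}
\end{Lem}

\begin{proof}
Write $f(z)=f(0)\prod_{i=1}^n(1-\alpha_iz)$, and put
\begin{equation}\label{E-beta}
\beta_i=\alpha_i\ \text{ if }|\alpha_i|\le1,\qquad\beta_i=1/\overline{\alpha_i}\ \text{ if }|\alpha_i|>1.
\end{equation}
Define
\[
G=\frac1n\sum_{i=1}^n\frac{1+\alpha_iz}{1-\alpha_iz},\qquad H=\frac1n\sum_{i=1}^n\frac{1+\beta_iz}{1-\beta_iz}.
\]
Then $H$ is admissible, $A=\frac12(1-G)f$ and $B=\frac12(1+G)f$. For $|z|=1$, replacing $\alpha$ by $1/\overline\alpha$ in $(1+\alpha z)/(1-\alpha z)$ changes the sign of the real part and preserves the imaginary part. Hence $\Im G=\Im H$ and $|\Re G|\le\Re H$. It follows that $|1\pm G|\le|1+H|$, and that
\[
\tfrac12\big(|1+G|+|1-\overline G|\big)\ge|1+i\Im H|\ge\frac{|1+H|}{1+\Re H}.
\]
This proves the first assertion.

The function $W=2^{1-1/q}V/|f|$ is the power mean, with exponent $q$, of $|1+G|$ and $|1-G|$. Since $q\ge1$, it lies between their arithmetic mean and their maximum. So it satisfies \eqref{E-W}, and Lemma \ref{L-key} gives \eqref{E-step}.
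\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
We may assume that $p$ is finite, since the case $p=\infty$ follows on taking limits. The norm $\|1+z\|_r$ increases with $r$ and exceeds $1$. Therefore $\|(1+z)^N\|_p=\|1+z\|_{Np}^N$ exceeds $1$ and increases strictly with $N\ge1$. So it is enough to treat $f$ with exactly $k=N+1$ terms, and we may assume that $f(0)\ne0$. The polynomials listed in the theorem clearly give equality. We argue by induction on $N$.

For $N=1$ the ratio $\|f\|_p/M(f)$ equals $\|1+\rho z\|_p$, where $\rho\le1$ is the ratio of the moduli of the two coefficients. By Parseval's identity,
\[
\|1+\rho z\|_p^p=\sum_{j\ge0}\binom{p/2}{j}^2\rho^{2j},
\]
which increases strictly with $\rho$. This settles the case $N=1$ for all $p>0$.

Now let $N\ge2$ and $p\ge(N-1)/N$. Put $r=Np$ and $q=r/(N-1)$, so that $q\ge1$ and $1/p=1/q+1/r$. Write $C=\|1+z\|_r$, and let $V$ be as in Lemma \ref{L-AB}. The inequality of the arithmetic and geometric means gives
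\begin{equation}\label{E-AMGM}
\frac{M(A)^q+M(B)^q}{M(V)^q}\le\int\frac{|A|^q}{V^q}+\int\frac{|B|^q}{V^q}=1.
\end{equation}
Since $\|(1+z)^{N-1}\|_q=C^{N-1}$, the induction hypothesis for the exponent $q$ now shows that
\begin{equation}\label{E-ind}
\|V\|_q^q=\|A\|_q^q+\|B\|_q^q\le C^{(N-1)q}\big(M(A)^q+M(B)^q\big)\le C^{(N-1)q}M(V)^q.
\end{equation}
By H\"older's inequality and \eqref{E-step},
\[
\|f\|_p\le\|V\|_q\,\|f/V\|_r\le C^{N-1}M(V)\,\|f/V\|_r\le C^NM(f).
\]
As $C^N=\|(1+z)^N\|_p$, this is \eqref{E-main}.

Suppose that equality holds. Then \eqref{E-ind} shows that $A$ and $B$ are both extremal, so that
\[
B=a(z^d-\zeta)^{N-1},\qquad A=a'z^b(z^{d'}-\zeta')^{N-1},\qquad|\zeta|=|\zeta'|=1.
\]
Equality in \eqref{E-AMGM} makes $|A/B|$ constant on the circle, whence $d'=d$ and $\zeta'=\zeta$. Both $b$ and $d$ equal the least positive exponent in $f$, so $\deg f=Nd$. At each root of $z^d-\zeta$, the polynomial $f=A+B$ vanishes and $f'$ vanishes to order $N-1$. Hence $f$ is a constant multiple of $(z^d-\zeta)^N$.
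\end{proof}

Corollary \ref{C-1} is the case $p=1$. Indeed $\|(1+z)^{k-1}\|_1=\Gamma(k)/\Gamma(\frac{k+1}2)^2$, and for $k\ge3$ this is at most $2^{k-3}\|(1+z)^2\|_1=2^{k-2}$.

\section{Proof of Corollary \ref{C-2}}\label{S-pf1.5}

We specialise to one variable, as in \cite{DS}. For a nonzero Laurent polynomial $F$ in $\ell$ variables, put $F_n(z)=F(z,z^n,\dots,z^{n^{\ell-1}})$. This has no more terms than $F$, and it is nonzero when $n$ is large.

\begin{Prop}\label{P-limit}
As $n\to\infty$, we have $m(F_n)\to m(F)$, and $\|F_n\|_p\to\|F\|_p$ for $0<p<\infty$.
\end{Prop}

\begin{proof}
The first limit is the theorem of Boyd \cite{B} and Lawton \cite{La}, in the form given in \cite[Proposition 1]{DS}. For the second, note that a fixed nonzero vector is orthogonal to $(1,n,\dots,n^{\ell-1})$ for only finitely many $n$. So the mean of $\phi(z,z^n,\dots,z^{n^{\ell-1}})$ over the circle tends to the mean of $\phi$ over the torus whenever $\phi$ is a Laurent polynomial. By uniform approximation the same holds for every continuous $\phi$, and we take $\phi=|F|^p$.
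\end{proof}

\begin{proof}[Proof of Corollary \ref{C-2}]
For finite $p$, apply Theorem \ref{T-1} to $F_n$, multiplied by a suitable power of $z$, and let $n\to\infty$. Then let $p\to\infty$ for the remaining case.
\end{proof}

\section{Proof of Theorem \ref{T-2}}\label{S-pf2}

The number of terms enters the proof only through the following lemma. An estimate of the same order can be deduced from Nazarov's form of Tur\'an's lemma \cite{N}, whose proof also proceeds by repeated differentiation.

\begin{Lem}\label{L-var}
If $f\in\C[z]$ has at most $k$ terms, $f(0)=1$ and $M(f)\le2$, then $\int(\log|f|)^2\le3k^2$.
\end{Lem}

\begin{proof}
The operation $f\mapsto B$ of \eqref{E-AB} preserves the constant term. Repeating it at most $k-1$ times takes $f$ to $1$. By Lemma \ref{L-AB},
\[
-\log|f|\le\sum_j\log\big|\tfrac12(1+H_j)\big|
\]
for at most $k-1$ admissible functions $H_j$. Each $\log(\frac12(1+H_j))$ is analytic in the disc and vanishes at $0$. So its real and imaginary parts have equal $L^2$ norms on every circle $|z|=\rho<1$. The imaginary part is bounded by $\pi/2$, and Fatou's lemma gives $\|(-\log|f|)^+\|_2\le\pi k/2$.

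On the other hand, $|f|\le2^{k-1}M(f)\le2^k$ by Theorem \ref{T-1}. Hence
\[
\int(\log|f|)^2\le\big(\pi^2/4+(\log2)^2\big)k^2\le3k^2.\qedhere
\]
\end{proof}

In the rest of this section, $p$ denotes a prime and $q$ a positive integer. We write $|x|_1$, $|x|_2$ and $|x|_\infty$ for the usual norms of a vector or sequence $x$. On $\C^J$ define operators $T_q$ by
\[
(T_qx)_j=x_{j/q}\ \text{ if }q\mid j,\qquad(T_qx)_j=0\ \text{ otherwise}\qquad(1\le j\le J).
\]
They increase none of the three norms, they satisfy $T_qT_{q'}=T_{qq'}$, and they vanish for $q>J$. Given an integer $\nu\ge2$, call $q$ {\it rough} if it has no prime factor $p\le\nu^2$. Unique factorisation gives
\begin{equation}\label{E-SR}
\sum_{q\ge1}\frac{T_q}q=S(I+R),\qquad\text{where}\quad S=\prod_{p\le\nu^2}\Big(I-\frac{T_p}p\Big)^{-1},\quad R=\sum_{\substack{q>1\\ q\text{ rough}}}\frac{T_q}q.
\end{equation}

We need to know that $R$ is small on sparse vectors. This is a variant of G\'al's theorem on sums of greatest common divisors \cite{G}, and we prove it by the method of Lewko and Radziwi\l\l\ \cite{LR}.

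\begin{Lem}\label{L-rough}
If $x\in\C^J$ has at most $e^\nu$ nonzero entries, then $|Rx|_2\le5\nu^{-1/2}|x|_2$.
\end{Lem}

\begin{proof}
Let $\chi$ be a random completely multiplicative function whose values at the primes are independent and uniformly distributed on the unit circle. The variables $\chi(1),\chi(2),\dots$ are orthonormal. Put
\[
D=\sum_{j\le J}x_j\chi(j),\qquad Q=\sum_{\substack{1<q\le J\\ q\text{ rough}}}\frac{\chi(q)}q.
\]
Then $\E|D|^2=|x|_2^2$ and $|D|^2\le e^\nu|x|_2^2$. The entries of $Rx$ are among the coefficients of $QD$. So, by H\"older's inequality,
\[
|Rx|_2^2\le\E|QD|^2\le\big(\E|Q|^{2\nu}\big)^{1/\nu}\big(\E|D|^{2\nu/(\nu-1)}\big)^{(\nu-1)/\nu}\le e\,\big(\E|Q|^{2\nu}\big)^{1/\nu}|x|_2^2.
\]
Let $d_\nu(q)$ count the ordered factorisations of $q$ into $\nu$ factors. Any two of these arise as the row products and column products of a $\nu\times\nu$ array of positive integers, so $d_\nu(q)^2\le d_{\nu^2}(q)$. The coefficient of $\chi(q)$ in $Q^\nu$ is at most $d_\nu(q)/q$, and it vanishes unless $q$ is rough and $q>\nu^{2\nu}$. Hence
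\[
\E|Q|^{2\nu}\le\nu^{-\nu}\sum_{q\text{ rough}}\frac{d_{\nu^2}(q)}{q^{3/2}}=\nu^{-\nu}\Big(\sum_{q\text{ rough}}q^{-3/2}\Big)^{\nu^2}\le\nu^{-\nu}\Big(1+\frac2\nu\Big)^{\nu^2}\le\Big(\frac{e^2}\nu\Big)^\nu.
\]
Since $e^3<25$, the lemma follows.
\end{proof}

The main step bounds $M(f)$ below in terms of the variance of $\log|f|$ alone. Its proof begins by applying Parseval's identity to a rational function of constant modulus, an idea used by Smyth \cite{S} for nonreciprocal polynomials. Our rational function need not have integer coefficients. Integrality enters instead through the classical expansion of $f$ as a product of powers of the binomials $1-z^j$.

\begin{Prop}\label{P-gap}
Let $f\in\Z[z]$ satisfy $f(0)=1$ and $M(f)>1$. Suppose that $U\ge1$ and
\[
2\int\big(\log|f|-m(f)\big)^2\le U^2.
\]
Put $\nu=\max\{10^6,\lceil3\log U\rceil\}$ and $\lambda=3.57\log\nu$. Then
\[
M(f)^2>1+\frac1{100\lambda^4U^2}.
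\]
\end{Prop}

\begin{proof}
We first record three properties of $\nu$ and $\lambda$. Rosser and Schoenfeld \cite[(3.30)]{RS} proved that $\prod_{p\le y}(1-1/p)^{-1}<e^\gamma(\log y+1/\log y)$ for $y>1$, where $\gamma$ is Euler's constant. For $y=\nu^2$ this is less than $\lambda$. Therefore
\begin{equation}\label{E-S}
\text{$S$ and $S^{-1}$ have operator norm at most $\lambda$ for each of $|\cdot|_1$, $|\cdot|_2$, $|\cdot|_\infty$.}
\end{equation}
Next, $20\lambda\le\sqrt\nu$ because $\nu\ge10^6$. Together with $U^2\le e^{2\nu/3}$, this gives
\begin{equation}\label{E-nu}
5\nu^{-1/2}\le\frac1{4\lambda}\qquad\text{and}\qquad16\lambda^2U^2+1\le e^\nu.
\end{equation}

Write $f=\prod_i(1-\alpha_iz)$, and put $g=\prod_i(1-\beta_iz)$, with the $\beta_i$ as in \eqref{E-beta}. The function $f/g$ is analytic on the closed unit disc and has constant modulus $M(f)$ on the circle. So
\[
\frac fg=1+\sum_{j\ge1}b_jz^j,\qquad\text{where}\quad\sum_{j\ge1}|b_j|^2=M(f)^2-1=:\delta^2.
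\]
Define sequences $u$ and $v$ by the expansions at the origin
\[
-\log g=\sum_{j\ge1}u_jz^j,\qquad-\log(f/g)=\sum_{j\ge1}v_jz^j.
\]
The polynomial $g$ has no zeros in the open disc, and $\log|g|=\log|f|-m(f)$ on the circle. Thus $|u|_2\le U$ by Parseval's identity. Since $M(f)>1$, the function $f/g$ does have a zero in the open disc. Hence {\it the sequence $v$ is unbounded}.

Comparing coefficients in $z(f/g)'=-(f/g)\sum_jjv_jz^j$, we find that
\[
v_j=-b_j-\sum_{i<j}\frac ij\,v_ib_{j-i}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{E-rec}
|v_j|\le\delta\Big(1+\sum_{i<j}|v_i|^2\Big)^{1/2}.
\end{equation}

As $f$ has integer coefficients and $f(0)=1$, there are integers $x_1,x_2,\dots$, determined successively, such that $f=\prod_{j\ge1}(1-z^j)^{x_j}$ as a formal power series. Taking logarithms gives
\begin{equation}\label{E-Witt}
\sum_{q\mid j}\frac{x_{j/q}}q=u_j+v_j\qquad(j\ge1).
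\end{equation}

Suppose now, contrary to the proposition, that $\delta\le1/(10\lambda^2U)$. We show by induction on $J\ge0$ that
\begin{equation}\label{E-claim}
\sum_{j\le J}x_j^2\le16\lambda^2U^2\qquad\text{and}\qquad\sum_{j\le J}|v_j|^2\le16\lambda^2U^2.
\end{equation}
This will contradict the unboundedness of $v$. The case $J=0$ is trivial. Assume \eqref{E-claim} for $J-1$, and from here on let $x,u,v$ denote the vectors formed by the first $J$ terms of the three sequences. By \eqref{E-rec},
\begin{equation}\label{E-vsmall}
|v|_\infty\le5\delta\lambda U\le\frac1{2\lambda}.
\end{equation}
The integer vector $x$ has at most $16\lambda^2U^2+1$ nonzero entries. So Lemma \ref{L-rough} and \eqref{E-nu} give $|Rx|_2\le|x|_2/(4\lambda)$.

By \eqref{E-SR}, the relations \eqref{E-Witt} can be written as
\begin{equation}\label{E-vector}
x-S^{-1}v=S^{-1}u-Rx.
\end{equation}
Every entry of $S^{-1}v$ has modulus at most $\frac12$, by \eqref{E-S} and \eqref{E-vsmall}. Because $x_j$ is an integer, the $j$-th entry on the left of \eqref{E-vector} therefore has modulus at least $\frac12|x_j|$. Hence
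\[
\tfrac12|x|_2\le\lambda U+\tfrac14|x|_2,
\]
that is, $|x|_2\le4\lambda U$. This is the first half of \eqref{E-claim}.

Using integrality once more, we have $|x|_1\le|x|_2^2\le16\lambda^2U^2$. Also $|SRx|_2\le\frac14|x|_2\le\lambda U$. Now \eqref{E-vector} says that $v=Sx+(SRx-u)$. Taking the inner product with $v$, we obtain
\[
|v|_2^2\le|v|_\infty|Sx|_1+|v|_2\,|SRx-u|_2\le8\lambda^2U^2+2\lambda U|v|_2.
\]
It follows that $|v|_2\le4\lambda U$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2}]
Put $L=\max\{1,\log\log k\}$. First let $F=f$ be in one variable, with $m(f)>0$. We may assume that $M(f)<2$ and, after multiplying by $\pm z^j$, that $f$ is a polynomial with $f(0)>0$. Since $f(0)\le M(f)$, we then have $f(0)=1$.

The variance of $\log|f|$ is at most its mean square. So, by Lemma \ref{L-var}, Proposition \ref{P-gap} applies with $U=\sqrt6\,k$. If $\nu=10^6$, then $\lambda<50$. Otherwise $\nu\le4\log k$. In both cases $\lambda\le50L$. Hence
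\[
m(f)>\frac12\log\Big(1+\frac1{3.75\cdot10^9\,k^2L^4}\Big)>\frac{10^{-10}}{k^2L^4}.
\]

Now let $F$ be arbitrary, with $m(F)>0$. By Proposition \ref{P-limit}, $m(F_n)>0$ for all large $n$. The bound just proved then holds for $m(F_n)$, and hence for the limit $m(F)$.
\end{proof}

\section{The norm inequality for small exponents}\label{S-small}

We expect that \eqref{E-main} holds for every $p>0$. The restriction in Theorem \ref{T-1} comes only from the condition $q\ge1$ in Lemma \ref{L-AB}. For $q<1$, the power mean of $|1+G|$ and $|1-G|$ can fall below the lower bound in \eqref{E-W}. For trinomials we can avoid this difficulty.

\begin{Prop}\label{P-tri}
For $k=3$, inequality \eqref{E-main} holds for every $p>0$.
\end{Prop}

\begin{proof}
As before, we may assume that $f$ has exactly three terms and that $f(0)\ne0$. Then the polynomials $A$ and $B$ of \eqref{E-AB} are binomials. Put $V=(|A|^2+|B|^2)^{1/2}$. On the circle we have $|a+bz^d|^2=|a|^2+|b|^2+2\Re(\overline abz^d)$, and $2|ab|\le|a|^2+|b|^2$. Hence $V^2=c\Re(1-K)$, where $c>0$ and $K$ is a polynomial with $K(0)=0$ whose coefficients have moduli summing to at most $1$.

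The function $H=(1+K)/(1-K)$ is therefore admissible, and $V=\sqrt{2c}/W$ with $W=|1+H|/(1+\Re H)^{1/2}$. This $W$ satisfies \eqref{E-W}, so Lemma \ref{L-key} gives $\|V\|_{2p}\le\|1+z\|_{2p}M(V)$. Combining this with \eqref{E-step} for $q=2$, we get
\[
\|f\|_p\le\|V\|_{2p}\,\|f/V\|_{2p}\le\|1+z\|_{2p}^2\,M(f)=\|(1+z)^2\|_p\,M(f).\qedhere
\]
\end{proof}

For $k\ge4$ and $0<p<(k-2)/(k-1)$ we have neither a proof nor a counterexample.

\begin{thebibliography}{99}

\bibitem{AV} S. Akhtari and J. D. Vaaler, Lower bounds for Mahler measure that depend on the number of monomials, {\it Int. J. Number Theory} {\bf 15} (2019), 1425--1436.

\bibitem{B} D. W. Boyd, Kronecker's theorem and Lehmer's problem for polynomials in several variables, {\it J. Number Theory} {\bf 13} (1981), 116--121.

\bibitem{D} E. Dobrowolski, Mahler's measure of a polynomial in terms of the number of its monomials, {\it Acta Arith.} {\bf 123} (2006), 201--231.

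\bibitem{DLS} E. Dobrowolski, W. Lawton and A. Schinzel, On a problem of Lehmer, in {\it Studies in Pure Mathematics}, Birkh\"auser, Basel, 1983, 135--144.

\bibitem{DS} E. Dobrowolski and C. Smyth, Mahler measures of polynomials that are sums of a bounded number of monomials, {\it Int. J. Number Theory} {\bf 13} (2017), 1603--1610; arXiv:1606.04376.

\bibitem{G} I. S. G\'al, A theorem concerning Diophantine approximations, {\it Nieuw Arch. Wiskunde} {\bf 23} (1949), 13--38.

\bibitem{La} W. M. Lawton, A problem of Boyd concerning geometric means of polynomials, {\it J. Number Theory} {\bf 16} (1983), 356--362.

\bibitem{L} D. H. Lehmer, Factorization of certain cyclotomic functions, {\it Ann. of Math.} {\bf 34} (1933), 461--479.

\bibitem{LR} M. Lewko and M. Radziwi\l\l, Refinements of G\'al's theorem and applications, {\it Adv. Math.} {\bf 305} (2017), 280--297.

\bibitem{M} K. Mahler, On the zeros of the derivative of a polynomial, {\it Proc. Roy. Soc. London Ser. A} {\bf 264} (1961), 145--154.

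\bibitem{N} F. L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, {\it St. Petersburg Math. J.} {\bf 5} (1994), 663--717.

\bibitem{P} S. K. Pichorides, On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov, {\it Studia Math.} {\bf 44} (1972), 165--179.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime numbers, {\it Illinois J. Math.} {\bf 6} (1962), 64--94.

\bibitem{R} D. Rubin, Signed trace residues and cyclotomic sparsity below the smallest Pisot number, preprint (2026), arXiv:2612.41610.

\bibitem{S} C. J. Smyth, On the product of the conjugates outside the unit circle of an algebraic integer, {\it Bull. London Math. Soc.} {\bf 3} (1971), 169--175.

\end{thebibliography}

\end{document}
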